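\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=black,urlcolor=black,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\kk}{\Bbbk}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tL}{\widetilde{\mathcal{L}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
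\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}
\parindent=0pt
\addtolength{\parskip}{0.4\baselineskip}

\title{The Richardson property without sandwich elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
Let $V$ be a finite dimensional vector space over an algebraically closed field of characteristic $p>3$. Premet proved that an irreducible restricted Lie subalgebra of $\gl(V)$ with an invariant complement is the Lie algebra of a standard reductive group acting on $V$. His argument rests on the classification of Lie algebras without strong degeneration. We give a direct proof which uses no classification theorem for modular Lie algebras. A determinant and a pair of commuting elements show that every $1$-section is $\fsl_2$. The root subalgebras then integrate to copies of $\SL_2$, and the group is built from these.
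\end{abstract}
\maketitle

\section{Background and the main theorem}

\subsection{Restricted Lie algebras and $\fsl_2$-modules}\label{prelim}
Throughout, $\kk$ is an algebraically closed field of characteristic $p>3$, and Lie algebras and modules are finite dimensional over $\kk$. Let $\LL$ be a restricted Lie algebra. We write $\fc_\LL(X)$ for the centraliser of $X$ in $\LL$, and $U_0(\LL)$ for the restricted enveloping algebra. A {\it torus} of $\LL$ is an abelian restricted subalgebra all of whose elements are semisimple. We use the following textbook facts; see \cite[Ch.~2]{SF}.
\begin{itemize}
\item[(R1)] Each $x\in\LL$ has a Jordan decomposition $x=x_s+x_n$, with both parts in the span of the $x^{[p]^i}$, $i\ge0$. Restricted homomorphisms preserve it.
\item[(R2)] A torus has a basis of elements $t$ with $t^{[p]}=t$, and acts diagonalisably on restricted modules. A maximal torus contains every semisimple element that commutes with it.
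\item[(R3)] By Jacobson's formula, $x\mapsto x^{[p]}$ is a polynomial map, and a Lie algebra homomorphism is restricted as soon as it respects the $p$-maps on a spanning set.
\end{itemize}

Let $e,h,f$ be the standard basis of $\fsl_2$. The simple restricted $\fsl_2$-modules are the spaces $V(m)$ of binary forms of degree $m$, where $0\le m\le p-1$. The action is the differential of the natural action of $\SL_2$. The weights of $V(m)$, that is, the eigenvalues $-m,-m+2,\ldots,m$ of $h$, are pairwise distinct in $\kk$. The element $e$ kills the last weight line in this list and maps each of the others onto the next. The element $f$ behaves in the same way for the reverse order.

We also use the basic structure and highest weight theory of reductive groups, for which see \cite[Part~II, Chs.~1 and 2]{Jan}.

\subsection{Premet's theorem}
A faithful restricted $\LL$-module $V$, with representation $\rho$, is called {\it Richardson} if the $\LL$-submodule $\rho(\LL)$ of $\gl(V)$ is a direct summand. When such a module exists, $\LL$ is said to have the {\it Richardson property}. This condition arose in Premet's work on support varieties \cite{P98}. He conjectured there that an algebra with an irreducible Richardson module comes from a reductive group; see also \cite[Problem~7(c)]{BF}. He settled the conjecture for $p>3$ in \cite{P23}.

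A connected reductive group $G$ is {\it standard} if its derived subgroup is simply connected, $p$ is good for $G$, and $\Lie(G)$ carries a non-degenerate symmetric bilinear form invariant under $\Ad G$. As $p>3$, goodness fails only when $p=5$ and $G$ has a component of type ${\rm E}_8$. The purpose of this note is to give a new proof of \cite[Theorem~1.1]{P23}, which is the following statement.

\begin{Theorem}[Premet]\label{main}
Let $p>3$, and let $\rho\colon\LL\to\gl(V)$ be a faithful irreducible restricted representation such that $V$ is a Richardson module. Then there are a standard reductive $\kk$-group $G$ and a rational representation $\varphi\colon G\to\GL(V)$ whose differential $\dd\varphi$ maps $\Lie(G)$ bijectively onto $\rho(\LL)$. In particular, $\varphi$ is infinitesimally irreducible, and $\LL\cong\Lie(G)$ as restricted Lie algebras.
\end{Theorem}

\subsection{Earlier work and the method of proof}
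The proof in \cite{P23} shows that $\LL$ modulo its centre has no nonzero sandwich elements, that is, elements $c$ with $(\ad c)^2=0$. It then invokes the classification of such algebras \cite{P86,P87}, which is Premet's solution of a conjecture of Kostrikin. Support varieties, gradings on simple modules and central extensions are used to recover $\LL$ and $V$ from the quotient, and Springer's theorem on regular nilpotent elements excludes ${\rm E}_8$ for $p=5$. Another approach to Kostrikin's conjecture, through extremal elements and buildings, is discussed in \cite{CIR}.

None of these tools is needed here. We start, as Premet does, from the fact that every nilpotent $e\in\LL$ lies in $[e,[e,\LL]]$. Instead of weakening this to the absence of sandwich elements, we use it for all nilpotent elements. In rank one it forces the algebra to be $\fsl_2$ by a short argument (Proposition~\ref{rank1}). A multiplicity one statement then integrates each root $\fsl_2$ (Theorem~\ref{integrate}), with no special treatment of $p=5$. In Section~\ref{irr} we construct the group inside $\GL(V)$, so that $\LL$ never has to be recognised abstractly. A single tangent space estimate gives both the injectivity of $\dd\varphi$ and the goodness of $p$.

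The closest predecessors of Section~\ref{arb} are Kaplansky's work on algebras of rank one \cite{Kap}, where the Witt algebra appears alongside $\fsl_2$, and the axiomatic descriptions of classical Lie algebras by Mills--Seligman and Block; see \cite[Ch.~II]{Sel} and \cite{Bl}. We do not use their theorems.

We do borrow several arguments, all of which are written out below. Lemma~\ref{JM}, which goes back to Jacobson \cite{Jac}, the proof of Lemma~\ref{inherit}(2), and the normaliser computation preceding \eqref{between} follow \cite[Lemma~2.1, Theorem~2.2 and Prop.~3.3]{P23}. The dimension count producing commuting elements is folklore, and the bound on root strings is classical \cite[Ch.~II]{Sel}. The passage from automorphisms of $\LL$ to a projective representation on $V$ is an idea of Curtis \cite{Cur}. Lemma~\ref{tangent} is Richardson's argument \cite{Ri}, applied to tuples as in \cite{Slo}. Premet applies it to a regular nilpotent element in \cite[Lemma~3.8]{P23}. Our use of a subsystem of ${\rm E}_8$ instead is close to Herpel's examples of non-smooth centralisers \cite{Her}.

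\section{Root subalgebras for arbitrary Richardson modules}\label{arb}

\subsection{}
Given a Richardson module $V$, we regard $\LL$ as a restricted subalgebra of $\gl(V)$ and fix a projection $\pi\colon\gl(V)\to\LL$ commuting with $\ad\LL$. The only consequence of the Richardson property used in this section is the following condition on $\LL$:
\begin{equation}\tag{J}\label{J}
\text{for every nilpotent $e\in\LL$ there is $f\in\LL$ such that $[[e,f],e]=2e$.}
\end{equation}

\begin{Lemma}\label{JM}
The Richardson property implies \eqref{J}.
\end{Lemma}
\begin{proof}
Split $V$ into Jordan blocks for $e$. On a block with basis $v_i=e^iv_0$, $0\le i\le m$, put $f_0v_i=i(m+1-i)v_{i-1}$. Then $[e,f_0]v_i=(2i-m)v_i$, so $[[e,f_0],e]=2e$. Take $f=\pi(f_0)$.
\end{proof}

\begin{Lemma}\label{inherit}
Suppose $\LL$ satisfies \eqref{J}.
\begin{itemize}
\item[(1)] Centralisers of tori in $\LL$, and quotients of $\LL$ by restricted ideals, satisfy \eqref{J}.
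\item[(2)] Every maximal torus of $\LL$ is self-centralising.
\end{itemize}
\end{Lemma}
\begin{proof}
(1) If $e$ commutes with a torus, then $f$ can be replaced by its component of weight zero for that torus. A nilpotent element of a quotient has a nilpotent preimage by (R1).

(2) Let $\fc$ be the centraliser of a maximal torus $\ft$. For every $x\in\fc$ we have $x_s\in\ft$, so $\ad x$ is nilpotent on $\fc$. Since $\fc$ satisfies \eqref{J}, it therefore has no nonzero nilpotent elements. Hence $x=x_s\in\ft$ for all $x\in\fc$.
\end{proof}

\subsection{}
The next result takes the place of the classification theory.

\begin{Proposition}\label{rank1}
Let $\M$ be a restricted Lie algebra of dimension $n>1$ which satisfies \eqref{J} and has a self-centralising torus of dimension $1$. Then $\M\cong\fsl_2$.
\end{Proposition}
\begin{proof}
The elements $x$ with $\fc_\M(x)=\kk x$ form a nonempty open subset of $\M$, on which $x\wedge x^{[p]}=0$. By (R3) it follows that $x^{[p]}\in\kk x$ for all $x\in\M$. So each element is semisimple or nilpotent. There is no torus of dimension $\ge2$: it would contain independent $t_1,t_2$ with $t_i^{[p]}=t_i$, and $(t_1+\lambda t_2)^{[p]}=t_1+\lambda^pt_2$ is not a multiple of $t_1+\lambda t_2$ for $\lambda\notin\F_p$. Lemma~\ref{inherit}(2) now gives
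\begin{equation}\label{self}
\fc_\M(x)=\kk x\quad\text{for every $x\in\M$ which is not nilpotent.}
\end{equation}

{\it Step 1: $\fsl_2$-subalgebras.} Call a pair $(e,h)$ of elements of $\M$ {\it admissible} if $[h,e]=2e\ne0$. Such pairs exist, because the given torus has a nonzero weight on $\M$. Let $(e,h)$ be any one of them. Since $h^{[p]}\in\kk h$ and $[h^{[p]},e]=2e$, we have $h^{[p]}=h$. Let $\M=\bigoplus_{i\in\F_p}\M_i$ be the eigenspace decomposition of $\ad h$. Then $\M_0=\kk h$ by \eqref{self}. If $x\in\M_i$ and $i\ne0$, then $(\ad x)^ph=0$, so $x^{[p]}\in\kk x\cap\kk h=0$.

In particular, \eqref{J} applies to $e$. We may replace the resulting $f$ by its component in $\M_{-2}$. Then $[e,f]$ lies in $\kk h$ and acts on $e$ by $2$, so it equals $h$. Thus $\s=\kk e\oplus\kk h\oplus\kk f$ is a restricted subalgebra isomorphic to $\fsl_2$. Assume from now on, for a contradiction, that $n>3$.

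{\it Step 2: a determinant.} The restricted $\s$-module $\M/\s$ is nonzero and does not have the weight $0$. So all its composition factors are of the form $V(m)$ with $m$ odd. In each of them, $e$ maps the line of weight $-1$ onto the line of weight $1$. As $p>3$, the weights $\pm1$ do not occur in $\s$. Consequently
\[
\ad e\colon\M_{-1}\longrightarrow\M_1
\]
is bijective, and $\dim\M_1$ is the length of $\M/\s$, which is positive.

This applies to $(x,h)$ for every nonzero $x\in\M_2$. After a choice of bases, $\det(\ad x\colon\M_{-1}\to\M_1)$ is therefore a homogeneous polynomial of positive degree in $x\in\M_2$ whose only zero is the origin. As $\kk$ is algebraically closed, $\dim\M_2=1$. Whenever $i\ne0$ and $\M_i\ne0$, we can repeat the argument with $2h/i$ in place of $h$. Hence $\dim\M_i\le1$ for all $i$. Taking $i=1$ shows that $\M/\s$ is simple. So $\M/\s\cong V(m)$ with $m=n-4$, and $m$ is nonzero in $\kk$. Note that $m$ does not depend on the admissible pair.

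Let $v\notin\kk e$ be an eigenvector of $\ad h$ commuting with $e$. Since $\fc_\s(e)=\kk e$, the image of $v$ in $\M/\s$ is nonzero, and it is killed by $e$. We have shown, for every admissible pair $(e,h)$:
\begin{equation}\label{top}
\text{an eigenvector of $\ad h$ in $\fc_\M(e)\setminus\kk e$ lies outside $\s$ and has eigenvalue $m$.}
\end{equation}

{\it Step 3: a commuting pair.} The decomposable elements of $\bigwedge^2\M$ form a closed cone of dimension $2n-3>n$. This cone meets the kernel of the bracket $\bigwedge^2\M\to\M$ outside the origin. So some $e\ne0$ has $\fc_\M(e)\ne\kk e$. By \eqref{self} it is nilpotent, and by \eqref{J} it belongs to an admissible pair $(e,h)$. The space $\fc_\M(e)$ is stable under $\ad h$, so it contains an eigenvector $v\notin\kk e$. By \eqref{top}, $v\notin\s$ and $[h,v]=mv$.

Now exchange the roles of $e$ and $v$. The pair $(v,2h/m)$ is admissible, and $e\in\fc_\M(v)\setminus\kk v$ has eigenvalue $4/m$ for $2h/m$. By \eqref{top} we get $4/m=m$, so $m=\pm2$ in $\kk$. But then $v$ lies in $\M_2=\kk e$ or in $\M_{-2}=\kk f$, contrary to $v\notin\s$.
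\end{proof}

\subsection{}\label{roots}
For the rest of this section $\LL$ satisfies \eqref{J} and $\ft$ is any maximal torus of $\LL$. By Lemma~\ref{inherit}(2), the root space decomposition has the form $\LL=\ft\oplus\bigoplus_{\alpha\in\Gamma}\LL_\alpha$, where $\Gamma\subset\ft^*\setminus\{0\}$. For $\alpha\in\Gamma$ we have $\alpha(t^{[p]})=\alpha(t)^p$, so $\ker\alpha$ is a torus. Its centraliser is
\[
\LL(\alpha)=\ft\oplus\textstyle\bigoplus_{i\in\F_p^\times}\LL_{i\alpha}.
\]

\begin{Lemma}\label{section}
Let $\alpha\in\Gamma$. Then $\Gamma\cap\F_p\alpha=\{\pm\alpha\}$ and $\LL(\alpha)=\s_\alpha\oplus\ker\alpha$, where $\s_\alpha\cong\fsl_2$ is a restricted subalgebra with a standard basis $e_\alpha,h_\alpha,e_{-\alpha}$ such that $\LL_{\pm\alpha}=\kk e_{\pm\alpha}$. In particular, $e_\alpha^{[p]}=0$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{inherit}(1), both $\LL(\alpha)$ and $\LL(\alpha)/\ker\alpha$ satisfy \eqref{J}. In the quotient, $\ft/\ker\alpha$ is a self-centralising torus of dimension $1$. So the quotient is $\fsl_2$ by Proposition~\ref{rank1}. Hence $\LL(\alpha)=\ft\oplus\kk e_\alpha\oplus\kk e_{-\alpha}$, and the root vectors can be scaled so that $h_\alpha=[e_\alpha,e_{-\alpha}]$ satisfies $\alpha(h_\alpha)=2$. It remains to check that the resulting embedding $\fsl_2\to\LL$ is restricted.

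Let $x\in\s_\alpha$ correspond to a nilpotent matrix. Then $(\ad x)^3$ kills $\LL(\alpha)$, so $x_s$ and $x^{[p]}$ lie in the centre $\ker\alpha$ of $\LL(\alpha)$. By \eqref{J} we have $x_n\in[\LL(\alpha),\LL(\alpha)]=\s_\alpha$. Therefore $x_s=x-x_n\in\s_\alpha\cap\ker\alpha=0$. Thus $x^{[p]}$ is a nilpotent element of a torus, and so vanishes. Nilpotent matrices span $\fsl_2$, and (R3) applies.
\end{proof}

\begin{Lemma}\label{cr}
For each $\alpha\in\Gamma$, the $\s_\alpha$-module $\LL$ is completely reducible.
\end{Lemma}
\begin{proof}
First we show that a coset $\beta+\F_p\alpha$ with $\beta\in\Gamma\setminus\{\pm\alpha\}$ cannot consist entirely of roots. Suppose it does, and let $\gamma=\beta\pm2\alpha$. Both $\gamma+\beta=2(\beta\pm\alpha)$ and $\gamma-\beta=\pm2\alpha$ are doubles of roots. They are nonzero, and by Lemma~\ref{section} they are not roots. So $e_\gamma$ commutes with $e_\beta$ and $e_{-\beta}$, whence $\gamma(h_\beta)=0$. Adding these equations for the two signs gives $4=2\beta(h_\beta)=0$, which is false.

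It follows that $\LL$ is the direct sum of $\LL(\alpha)=\s_\alpha\oplus\ker\alpha$ and of $\s_\alpha$-submodules
\[
N=\kk e_\beta\oplus\kk e_{\beta+\alpha}\oplus\cdots\oplus\kk e_{\beta+m\alpha},\qquad 0\le m\le p-2,
\]
one for each maximal unbroken string of roots in such a coset. The trace of $h_\alpha=[e_\alpha,e_{-\alpha}]$ on $N$ is $(m+1)(\beta(h_\alpha)+m)$, and it must vanish. So the weights of $N$ are $-m,-m+2,\ldots,m$. Exactly one of these integers is congruent to $0$ or $1$ modulo $p$. Every simple restricted $\fsl_2$-module has $0$ or $1$ as a weight, so $N$ is simple.
\end{proof}

\begin{Theorem}\label{integrate}
For each $\alpha\in\Gamma$, the adjoint action of $\s_\alpha\cong\fsl_2$ on $\LL$ is the differential of a rational action of $\SL_2$ by restricted automorphisms. The induced action on $\LL/[\LL,\LL]$ is trivial.
\end{Theorem}
\begin{proof}
By Lemma~\ref{cr}, the decomposition $\LL(\alpha)=\s_\alpha\oplus\ker\alpha$ refines and extends to a decomposition of $\LL$ into modules $V(m)$. Let $\SL_2$ act naturally on each summand. The components of the Lie bracket of $\LL$ belong to the spaces
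\[
E=\Hom_{\fsl_2}\big(V(a)\otimes V(b),V(c)\big),\qquad 0\le a,b,c\le p-1.
\]
Let $u$ be a highest weight vector of $V(a)$ and $w$ a lowest weight vector of $V(b)$. Then $u\otimes w$ generates $V(a)\otimes V(b)$: applying $e$ yields $u\otimes V(b)$, and applying $f$ then yields each $f^iu\otimes V(b)$ in turn. The weight spaces of $V(c)$ have dimension at most $1$, so $\dim E\le1$. The group $\SL_2$ acts on $E$ by conjugation and has no nontrivial characters, so it fixes $E$ pointwise. Hence it preserves the bracket of $\LL$.

An element $g\in\SL_2$ acts on $\s_\alpha$ by conjugation and on $\ker\alpha$ trivially. It therefore respects the $p$-map on $\LL(\alpha)$, and in particular on $\ft$. So $g(\ft)$ is a torus, and it is maximal because it is self-centralising. Each $g(e_\beta)$ is a root vector for $g(\ft)$. Lemma~\ref{section}, applied to both tori, gives $g(e_\beta)^{[p]}=0=g(e_\beta^{[p]})$. By (R3), $g$ is restricted. The last assertion holds because $\LL=\ker\alpha+[\LL,\LL]$.
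\end{proof}

\section{The group attached to an irreducible Richardson module}\label{irr}

\subsection{}
Now let $V$ be an irreducible Richardson module for $\LL\subseteq\gl(V)$. We keep the notation of Subsection~\ref{roots} and put $\tL=\LL+\kk\,\Id_V$. Every nilpotent element of $\tL$ lies in $\LL$, since it is the nilpotent part of an element of $\LL$. Also $[\tL,\tL]=[\LL,\LL]=\sum_{\alpha\in\Gamma}\s_\alpha$.

Fix $\alpha\in\Gamma$. The action of $\SL_2$ from Theorem~\ref{integrate} extends to a rational action on the finite dimensional algebra $U_0(\LL)$. Being connected, $\SL_2$ fixes each of the finitely many maximal two-sided ideals. By Burnside's theorem, $\End(V)$ is the quotient of $U_0(\LL)$ by one of them. We obtain a homomorphism of algebraic groups
\[
\sigma_\alpha\colon\SL_2\longrightarrow\Aut(\End V)=\PGL(V)
\]
extending the action on $\LL$. For $x\in\s_\alpha$, the derivations $\dd\sigma_\alpha(x)$ and $\ad x$ of $\End(V)$ agree on the generating set $\LL$, so they are equal.

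Let $H\subseteq\GL(V)$ be the preimage of the subgroup of $\PGL(V)$ generated by all $\sigma_\alpha(\SL_2)$. It is closed and connected, contains the scalars, normalises $\LL$, and acts trivially on $\tL/[\LL,\LL]$. Since $\GL(V)\to\PGL(V)$ is smooth, $\h=\Lie(H)$ contains every $\s_\alpha$.

On the other hand, let $x\in\h$. For $y\in\LL$ we have $[x,y]\in\LL$, so $[x,y]=\pi([x,y])=[\pi(x),y]$. By Schur's lemma, $x-\pi(x)$ is a scalar. Thus
\begin{equation}\label{between}
[\tL,\tL]\subseteq\h\subseteq\tL.
\end{equation}

\begin{Proposition}\label{reductive}
The group $H$ is reductive, and $\h=\tL$.
\end{Proposition}
\begin{proof}
The Lie algebra $\n$ of the unipotent radical of $H$ is an ideal of $\h$ consisting of nilpotent endomorphisms. Suppose $0\ne e\in\n$. Then $e\in\LL$. Choose $f$ as in \eqref{J} and put $h=[e,f]$. By \eqref{between} we have $[h,f]\in\h$, so $-2h=[e,[h,f]]\in\n$. But $h$ is not nilpotent, since $[h,e]=2e$. Hence $\n=0$ and $H$ is reductive.

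Let $T$ be a maximal torus of $H$ and $\Pi$ a basis of the root system of $(H,T)$. Write $\h_\gamma$ for the root lines of $T$ in $\h$, and $C$ for the fixed space of $T$ in $\tL$. As $T$ acts trivially on $\tL/\h$, we have $\tL=\h+C$. It suffices to show that the inclusion $\Lie(T)\subseteq C$ is an equality.

An element $x\in C$ commutes with $\Lie(T)$, and by \eqref{between} it acts on each $\h_\gamma$ by a scalar. Suppose these scalars vanish for all $\gamma\in\Pi$. Then they vanish for $-\gamma$ too, because $0\ne[\h_\gamma,\h_{-\gamma}]\subseteq\Lie(T)$. As $p>3$, the algebra $\h$ is generated by $\Lie(T)$ and the $\h_{\pm\gamma}$ with $\gamma\in\Pi$. So $x$ commutes with $\h$, and hence with all $\s_\alpha$. The equation $[h_\alpha,x]=0$ shows that $x$ has no component in $\LL_\alpha$. Therefore $x\in\ft+\kk\,\Id_V$, and $x$ commutes with $\ft+\sum_\alpha\s_\alpha=\LL$. By Schur's lemma, $x$ is a scalar.

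This proves $\dim C\le|\Pi|+1$. Since the scalars form a central torus of $H$, we also have $|\Pi|+1\le\dim T$. So $C=\Lie(T)$.
\end{proof}

\subsection{}
We let $\GL(V)$ act on $\gl(V)^d$ by simultaneous conjugation. For $x=(x_1,\ldots,x_d)\in\gl(V)^d$ and $y\in\gl(V)$ we put $[y,x]=([y,x_1],\ldots,[y,x_d])$.

\begin{Lemma}\label{tangent}
For $x\in\LL^d$, the tangent space at $x$ to the orbit $H\cdot x$ is contained in $[\LL,x]$.
\end{Lemma}
\begin{proof}
The stabiliser of $x$ in $\GL(V)$ is a nonempty open subset of the vector space $\{y\mid[y,x]=0\}$. So the orbit $\GL(V)\cdot x$ has the same dimension as $[\gl(V),x]$, and this is its tangent space at $x$. Since $H\cdot x\subseteq\LL^d$, the tangent space to $H\cdot x$ lies in $[\gl(V),x]\cap\LL^d$. Applying $\pi$ in each coordinate shows that this intersection is $[\LL,x]$.
\end{proof}

\begin{Lemma}\label{good}
The prime $p$ is good for $H$.
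\end{Lemma}
\begin{proof}
Otherwise $p=5$ and $H$ has a component of type ${\rm E}_8$. The highest root $\theta$ of this component has coefficient $5$ at some $\gamma_0\in\Pi$. Put $\Pi'=\Pi\setminus\{\gamma_0\}$ and $\Psi=\Pi'\cup\{\theta\}$. For $\gamma\in\Psi$ choose $0\ne x_\gamma\in\h_\gamma\subseteq\LL$. The set $\Psi$ is linearly independent over $\mathbb Z$, so the $T$-orbit of the tuple $(x_\gamma)$ is open in $\prod_{\gamma\in\Psi}\h_\gamma$. By Lemma~\ref{tangent} there is $y\in\LL\subseteq\h$ with
\[
[y,x_\theta]=x_\theta,\qquad[y,x_\gamma]=0\quad(\gamma\in\Pi').
\]
The component $y_0$ of $y$ in $\Lie(T)$ then satisfies $\dd\theta(y_0)=1$ and $\dd\gamma(y_0)=0$ for $\gamma\in\Pi'$. This is impossible, as in characteristic $5$ the function $\dd\theta$ is a linear combination of the $\dd\gamma$ with $\gamma\in\Pi'$.
\end{proof}

\subsection{}
Since $\LL\subseteq\h$, the group $H$ is irreducible on $V$. Its centre is therefore the group $\kk^\times$ of scalars, and its derived subgroup is irreducible as well. Write the simply connected cover of the derived subgroup as
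\[
G'=G_0\times\SL_{n_1}\times\cdots\times\SL_{n_r},
\]
where $r\ge0$, each $n_i$ is divisible by $p$, and $G_0$ has no factor $\SL_n$ with $p\mid n$. Set
\[
G=G_0\times\GL_{n_1}\times\cdots\times\GL_{n_r},\qquad\g=\Lie(G),\qquad\z=\textstyle\bigoplus_{i=1}^r\kk\,1_{n_i}\subseteq\g.
\]
Extend the highest weight of the simple $G'$-module $V$ to a character of a maximal torus of $G$. The simple $G$-module with that highest weight restricts to $V$, because $G$ is generated by $G'$ and its centre. This gives a rational representation $\varphi\colon G\to\GL(V)$ with $H=\kk^\times\varphi(G)$ and $\dd\varphi(\z)\subseteq\kk\,\Id_V$.

The composite of $\varphi$ with the map from $H$ to its adjoint group is the canonical map $G\to(G_0)_{\rm ad}\times\prod_i\PGL_{n_i}$. The differential of this map has kernel $\z$, since $p$ does not divide the index of the root lattice of $G_0$ in its weight lattice. Hence $(\dd\varphi)^{-1}(\kk\,\Id_V)=\z$. The subspace $\dd\varphi(\g)+\kk\,\Id_V$ of $\h$ thus has dimension $\dim G-r+1=\dim G'+1=\dim H$. By Proposition~\ref{reductive},
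\begin{equation}\label{image}
\dd\varphi(\g)+\kk\,\Id_V=\tL.
\end{equation}

\begin{Lemma}\label{injective}
The map $\dd\varphi$ is injective.
\end{Lemma}
\begin{proof}
Its kernel $K$ lies in $\z$. Identify $\kk^{n_i}$ with $\kk[X]/(X^{n_i})$, and let $e_i\in\gl_{n_i}$ be multiplication by $X$. As $p\mid n_i$, the operator $d/dX$ is well defined on this space, and $[d/dX,e_i]=1_{n_i}$. So $e=e_1+\cdots+e_r\in\g$ satisfies $K\subseteq\z\subseteq[\g,e]$.

The element $x=\dd\varphi(e)$ is nilpotent, so it lies in $\LL$. Two nilpotent matrices cannot differ by a nonzero scalar, so $\dd\varphi$ maps the orbit $G\cdot e$ bijectively onto $H\cdot x$. As in the proof of Lemma~\ref{tangent}, we have $\dim G\cdot e=\dim[\g,e]$. That lemma and \eqref{image} now give
\[
\dim[\g,e]=\dim H\cdot x\le\dim[\LL,x]=\dim\dd\varphi([\g,e])=\dim[\g,e]-\dim K.
\]
Hence $K=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
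Suppose $r\ge1$. Then $\dd\varphi(1_{n_1})$ is a nonzero scalar, and it lies in $\dd\varphi([\g,\g])\subseteq[\tL,\tL]\subseteq\LL$. So $\Id_V$ belongs to both $\dd\varphi(\g)$ and $\LL$, and \eqref{image} says that $\dd\varphi(\g)=\LL$.

Suppose $r=0$. Then $\tL=\dd\varphi(\g)\oplus\kk\,\Id_V$. As $G$ is semisimple and simply connected, $\g$ is perfect, so $\dd\varphi(\g)=[\tL,\tL]\subseteq\LL$. Hence either $\LL=\dd\varphi(\g)$ or $\LL=\tL$. In the second case we replace $G$ by $G\times\GL_1$, with the new factor acting on $V$ by scalar multiplication.

In every case $\dd\varphi$ is now a bijection from $\Lie(G)$ onto $\LL$. It is restricted, being the differential of a homomorphism of algebraic groups.

Finally, $G$ is standard. Its derived subgroup $G'$ is simply connected, and $p$ is good by Lemma~\ref{good}. The invariant form can be chosen factor by factor. On each $\gl_n$ we take the trace form. For a simple factor of $G_0$ the prime $p$ is very good, so the trace form of the natural module (in the classical types) or the Killing form (in the exceptional types) is non-degenerate; see \cite[Ch.~I, \S\S4--5]{SS}.
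\end{proof}

\end{document}
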